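\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\usepackage[parfill]{parskip}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Zp}{\mathbb Z_{(p)}}
\newcommand{\bL}{\mathbb L}
\newcommand{\oL}{\overline{\mathbb L}}
\newcommand{\bT}{\mathbb T}
\newcommand{\bA}{\mathbb A}
\newcommand{\bK}{\mathbb K}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\sL}{{\sf L}}
\newcommand{\sD}{{\sf D}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title{The Integral Homology of Tree Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

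\begin{abstract}
Conant, Schneiderman and Teichner proved a conjecture of Levine by means of two chain complexes of labeled trees, one rooted and one unrooted. They showed that the first homology of the rooted complex vanishes, and left the integral homology in higher degrees open. We compute the integral homology of both complexes in every degree. In positive degrees it is a sum of groups of prime order, whose multiplicities are given by counts of smaller trees. If there are at least two labels, then every prime occurs, and the homology vanishes in degree $k\geq1$ exactly when $k+3$ is a power of $2$. We also determine in all degrees the effect of the chain map that extends Levine's homomorphism. In degree zero this gives a new proof of Levine's conjecture.
\end{abstract}

\maketitle

\section{Introduction}

Labeled trees modulo the antisymmetry and IHX relations appear whenever a problem in low-dimensional topology is approximated by the lower central series. Let $V=\Z^m$ have a basis indexed by the labels $1,\dots,m$. Rooted unitrivalent trees present the free quasi-Lie ring $\sL'$ on $V$, which differs from the free Lie ring $\sL$ in that $[x,x]$ is only required to be $2$-torsion. Unrooted ones present a group $\mathcal T$, which records intersections in Whitney towers \cite{CST2} and clasper surgeries on homology cylinders \cite{L1}.

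Summing over all ways of turning a leaf into a root defines a map $\eta'$ from $\mathcal T$ to the kernel $\sD'$ of the bracket $V\otimes\sL'\to\sL'$. Levine conjectured that $\eta'$ is an isomorphism \cite{L2}, and proved that its kernel is killed by the greatest common divisor of the multiplicities of the labels \cite{L3}. The conjecture was proved by Conant, Schneiderman and Teichner \cite{CST}. They allowed vertices of higher valence, and so obtained chain complexes $\bL$ and $\bT$ of rooted and unrooted trees with $H_0(\bL)=\sL'$ and $H_0(\bT)=\mathcal T$. The main step in their proof is that $H_1(\bL)=0$, which they established by discrete Morse theory and an extension of the Hall basis algorithm. In higher degrees they showed that the homology of trees with $n$ leaves is killed by $n!$, exhibited a class of order two in $H_2(\bT)$, and noted that the integral homology was not known. The purpose of this paper is to compute it.

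When no label is repeated the answer is classical. The complexes are then cochain complexes of the space of trees, which has the homology of a wedge of spheres \cite{RW,Rob}, and nothing survives in positive degrees. So the problem is entirely about symmetric trees. The closest computation known to us is that of Arone and Brantner \cite{AB}, who found the homology of the quotients of the partition complex by Young subgroups. The complexes studied here are different. They are sign-twisted coinvariants of cellular cochains, for an action in which the stabilizer of a cell need not fix it pointwise.

To state the results we need a little notation; full definitions are in Section~\ref{sec:trees}. The \emph{degree} of a tree is its total excess valence, and the boundary $\partial$ expands a vertex into an edge in all possible ways. The \emph{signature} $\sigma\in\mathbb N^m$ lists the multiplicities of the labels. It splits the complexes into summands $\bL_\sigma$ and $\bT_\sigma$. A tree is \emph{reversible} if it has an orientation-reversing automorphism. We write $(J^n)$ for the rooted tree formed by joining $n$ copies of $J$ at their roots and adding a new root edge.

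The answer involves two ingredients. The first is the number
$$\rho_j(\sigma)=\rank\big(\partial\colon\bL_{j,\sigma}\otimes\Q\to\bL_{j-1,\sigma}\otimes\Q\big).$$
The second is the subspace $\bK_{k,\sigma}\subset\bL_{k,\sigma}/2$ that is the whole space for odd $k$, and is spanned by the reversible trees for even $k$. Throughout, a quantity with a non-integral argument is zero.

\begin{thm}\label{thm:rooted}
Let $\tau$ be a signature.
\begin{enumerate}
\item If $k\geq1$ is odd, then
$$H_k(\bL_\tau)\cong\bigoplus(\Z/p)^{\rho_j(\tau/p^r)},$$
where the sum is over odd primes $p$, integers $r\geq1$ and odd $j\geq1$ with $p^r(j+1)=k+3$. After localizing at $p$, this group is generated by the cycles $\frac1p\partial(J^{p^r})$, with $J$ a tree of odd degree.
\item If $k\geq0$, then $H_{2k+2}(\bL_\tau)=0$ unless $\tau=2\sigma$, in which case
$$H_{2k+2}(\bL_{2\sigma})\cong\Ker\big(\partial\colon\bK_{k,\sigma}\to\bL_{k-1,\sigma}/2\big).$$
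\end{enumerate}
\end{thm}

The image of the map in (2) turns out to be part of the unrooted homology. Let $\oL$ be the quotient of $\bL$ by the trees in which the root and a leaf meet at a trivalent vertex. In \cite{CST}, Levine's map is extended to a chain map $\beta\colon\bT_\bullet\to\oL_{\bullet+1}$, which attaches a root at every internal vertex.

\begin{thm}\label{thm:unrooted}
For $k\geq1$,
\begin{align*}
H_{2k-1}(\bT)&\cong V\otimes H_{2k-1}(\bL),\\
H_{2k}(\bT)&\cong \big(V\otimes H_{2k}(\bL)\big)\oplus H_{2k+1}(\bL)\oplus\partial\bK_k.
\end{align*}
These isomorphisms respect signatures, if $\partial\bK_{k,\sigma}$ is given the signature $2\sigma$. The map $\beta_*\colon H_k(\bT_\tau)\to H_{k+1}(\oL_\tau)$ is an isomorphism if $k=0$, if $\tau$ is not divisible by $2$, or after inverting $2$. If $k\geq1$ and $\tau$ is divisible by $2$, it is zero on the $2$-primary part.
\end{thm}

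The case $k=0$ of the statement about $\beta_*$ is Levine's conjecture. The vanishing of $H_1$ now appears as the first term of a sparse sequence.

\begin{cor}\label{cor:vanish}
In positive degrees the homology groups of $\bL$ and $\bT$ are direct sums of groups of prime order. If $m\geq2$, then every prime occurs, and for $k\geq1$
$$H_k(\bL)=0\iff H_k(\bT)=0\iff k\in\{1,5,13,29,\dots,2^s-3,\dots\}.$$
\end{cor}

In Section~\ref{sec:count} we express all the multiplicities in terms of numbers of trees, so that no linear algebra is needed to evaluate them. Some small cases are shown in Table~\ref{table}. The smallest odd torsion is $H_3(\bL_{(3,3,3)})\cong H_2(\bT_{(3,3,3)})\cong\Z/3$.

\begin{table}[h]
$$
\begin{array}{l|llll}
\sigma&H_2(\bL_{2\sigma})&H_4(\bL_{2\sigma})&H_3(\bL_{3\sigma})&H_2(\bT_{2\sigma})\\
\hline
(2)&\Z/2&0&0&0\\
(3)&\Z/2&0&0&\Z/2\\
(2,1)&\Z/2&0&0&\Z/2\\
(1,1,1)&0&0&\Z/3&\Z/2\\
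(4)&(\Z/2)^2&0&0&(\Z/2)^2\\
(3,1)&(\Z/2)^3&\Z/2&0&(\Z/2)^3\\
(2,2)&(\Z/2)^4&\Z/2&\Z/3&(\Z/2)^4\\
(1,1,1,1)&0&\Z/2&(\Z/3)^9&(\Z/2)^9
\end{array}
$$
\caption{Some values given by Theorems~\ref{thm:rooted} and~\ref{thm:unrooted}.}\label{table}
\end{table}

Here is the idea of the proof. Rooted trees generate a complex of \emph{forests}, which is contractible for a trivial reason. Its dual is a free divided power algebra with a differential. After dividing out the cochains of the free Lie ring, we have an acyclic algebra of this kind, and tree homology is dual to the cohomology of its complex of generators. Over $\Q$ that complex would have to be acyclic. Over $\Zp$ it is not: a generator that kills an even cocycle $b$ does not kill the divided powers $\gamma_{p^r}(b)$, so further generators must be present to kill them. In Section~\ref{sec:tate} we show that these account for all of the cohomology. The chain groups of $\bL$ contain $2$-torsion, so in Section~\ref{sec:rooted} we apply this twice, modulo torsion and modulo $2$, and compare the two answers. The unrooted complex is treated in Section~\ref{sec:unrooted}.

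The method of adjoining divided power variables is due to Cartan \cite{Car} and Tate \cite{Tate}, and the building blocks in Section~\ref{sec:tate} are modeled on Cartan's elementary complexes. Related ideas appear in the comparison of polynomial and divided power resolutions in \cite{DP}, and in the tree-indexed resolutions of \cite{HLS}. The chain map $\beta$, and the observation that it fails to be a quasi-isomorphism only because of doubled trees, are taken from \cite{CST}.

The results of this paper are purely algebraic. They answer the homological question left open in \cite{CST}, but they do not address the geometric conjectures that motivated that paper, on higher-order Arf invariants and on the $Y$-filtration.

\section{Trees and forests}\label{sec:trees}

We follow the conventions of \cite{CST}. Trees are finite and have no vertices of valence $2$. The univalent vertices are labeled, except for the \emph{root} of a rooted tree. The labeled vertices are the \emph{leaves}, and their number is the \emph{weight}. Rooted trees have weight at least $1$, and unrooted trees have weight at least $3$. The vertices of valence at least $3$ are \emph{internal}, and the degree of a tree is $\sum_v(\operatorname{val}v-3)$, summed over the internal vertices.

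\begin{defn}
An \emph{orientation} of a tree is an ordering of its edges up to even permutations. The groups $\bL$ and $\bT$ are generated by isomorphism classes of oriented rooted and unrooted trees, subject to the relation that changing the orientation changes the sign. An \emph{expansion} of a tree replaces a vertex by an edge joining two internal vertices, the new edge being numbered first. The boundary of a tree is the sum of its expansions.
\end{defn}

A tree generates a summand $\Z/2$ if it is reversible and a summand $\Z$ otherwise. Let $\bA$ be the quotient of $\bL$ by its torsion subcomplex. Then $\bA\otimes\Zp=\bL\otimes\Zp$ for odd $p$, and there is an exact sequence of complexes
\begin{equation}\label{eq:two}
0\to\bA\overset{2}{\longrightarrow}\bL\longrightarrow\bL/2\to0.
\end{equation}

For $r\geq2$, let $(J_1,\dots,J_r)$ be obtained by identifying the roots of $J_1,\dots,J_r$ and adding a new root edge. The new edge is numbered first, followed by the edges of $J_1,\dots,J_r$ in turn. A rooted tree of weight $n$ and degree $k$ has $2n-1-k$ edges. So it is convenient to define its \emph{grade} to be $k+1$, which has the parity of the number of edges.

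\begin{defn}
Let $\cF$ be the ring generated by $\bL$ subject only to $xy=(-1)^{|x||y|}yx$, where $|x|$ is the grade. It is spanned by oriented \emph{forests}, that is, by disjoint unions of rooted trees. Let $\Delta$ be the coproduct for which trees are primitive. Define $q\colon\cF\to\bL$ by
$$q(1)=0,\qquad q(J)=\partial J,\qquad q(J_1\cdots J_r)=(J_1,\dots,J_r)\quad(r\geq2),$$
and put $D(F)=\sum q(F')F''$, where $\Delta F=\sum F'\otimes F''$.
\end{defn}

The map $D$ is a coderivation that lowers grade by one. To picture it, glue the roots of a forest to a single base vertex. Then $D$ inserts a new first edge in all possible ways, either by an expansion or by pulling at least two edges away from the base vertex. Any two insertions can be made in either order, with opposite orientations, so $D^2=0$.

\begin{lem}\label{lem:forest}
In each weight $n\geq2$ the complex $\cF$ is contractible.
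\end{lem}
\begin{proof}
In weight $n$ we have $\cF=\bL\oplus\cF^{\geq2}$, where $\cF^{\geq2}$ is spanned by the forests with at least two trees, and $\bL$ is a subcomplex. The component of $D$ from $\cF^{\geq2}$ to $\bL$ is $q$. It is an isomorphism, whose inverse deletes the root edge. So $\cF$ is the mapping cone of an isomorphism.
\end{proof}

If $J$ has even grade, or if we work modulo $2$, then
$$D(J^n)=n(\partial J)J^{n-1}+\sum_{i=2}^n\binom ni(J^i)\,J^{n-i}.$$
Here $J^n$ is a forest and $(J^i)$ is a tree. Therefore
\begin{equation}\label{eq:power}
D(J^{p^r})\equiv(J^{p^r})\pmod p\qquad(r\geq1).
\end{equation}
We call $(J^{p^r})$ a \emph{power tree}. By \eqref{eq:power}, it is a cycle in $\bL/p$ if $J$ has odd degree, and for every $J$ if $p=2$. If $J$ has degree $j$, then $(J^{p^r})$ has degree $p^r(j+1)-2$.

For trees of degree zero, $(J_1,J_2)=-(J_2,J_1)$ and
$$\partial(J_1,J_2,J_3)=-((J_1,J_2),J_3)+((J_1,J_3),J_2)-((J_2,J_3),J_1).$$
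This is the Jacobi relator, so $H_0(\bL)=\sL'$. We obtain a surjection $\pi\colon\bL\to\sL$ that vanishes in positive degrees and on boundaries, and satisfies $\pi(J_1,J_2)=[\pi J_1,\pi J_2]$.

Extend $\pi$ multiplicatively to a map from $\cF$ to the exterior algebra on $\sL$. By the definition of $D$, this is a map of differential coalgebras onto the Chevalley--Eilenberg complex of $\sL$. We will use two standard facts about $\sL$: it is a free abelian group, and its Chevalley--Eilenberg complex is acyclic in weights at least $2$. The second holds because the enveloping algebra of $\sL$ is a tensor algebra; see \cite{Reu} and \cite[Chapter XIII]{CE}.

\section{Tate algebras}\label{sec:tate}

This section does not mention trees. We treat two cases together.

\textbf{Case I.} The ground ring is $R=\Zp$, for any prime $p$. An element is \emph{even} if its grade is even.

\textbf{Case II.} The ground ring is $R=\Z/2$, and $p=2$. Every element is called \emph{even}.

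All modules are free, are graded by signature and by grade, and have finite rank in each weight. All elements are homogeneous, and duals are taken one weight at a time. If $U$ is concentrated in positive weights, let $\Gamma(U)$ be the divided power algebra on its even part, tensored in Case~I with the exterior algebra on its odd part. Every even element $x$ of positive weight in $\Gamma(U)$ has divided powers $\gamma_n(x)$. A \emph{$\Gamma$-map} is an algebra map that preserves them, and $\Gamma$-maps out of $\Gamma(U)$ correspond to linear maps out of $U$. See \cite[Section 6]{Av} and \cite[Section 3 and Appendix A]{BO}.

\begin{defn}
A \emph{Tate algebra} is an algebra $Q=\Gamma(U)$ with a differential $d$ that preserves signature, raises grade by one, is a derivation, and satisfies
\begin{equation}\label{eq:rule}
d\gamma_n(x)=\gamma_{n-1}(x)\,dx
\end{equation}
for all even $x$ of positive weight. It is \emph{acyclic} if it has no cohomology in positive weights.
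\end{defn}

In Case~I, \eqref{eq:rule} is automatic, since $Q$ is torsion-free. In Case~II it is enough to check it on a basis of $U$. Indeed, by the usual identities for $\gamma_n(x+y)$, $\gamma_n(ax)$ and $\gamma_n(\gamma_i(x))$, the elements satisfying \eqref{eq:rule} for all $n$ form an ideal closed under divided powers.

Let $Q^+$ be the part of positive weight, and let $Q^{[2]}=\bigoplus_{n\geq2}\Gamma^n(U)$. These are subcomplexes. So $U=Q^+/Q^{[2]}$ is a complex, which we call the \emph{linear part} of $Q$.

\subsection{Blocks}
For an even generator $b$, put $b_r=\gamma_{p^r}(b)$. Over $\Zp$ we have $u_rb_{r-1}^p=pb_r$ for a unit $u_r$, because $(p^r)!/((p^{r-1})!)^p$ is divisible by $p$ exactly once. The following Tate algebras are called \emph{blocks}.
\begin{enumerate}
\item In Case I, $E(a)=\Gamma(a,b)$ with $a$ even and $da=b$.
\item In Case I, $T(b)=\Gamma(b,c_0,c_1,\dots,e_1,e_2,\dots)$ with $b$ even and
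$$db=0,\qquad dc_r=b_r,\qquad de_r=pc_r-u_rb_{r-1}^{p-1}c_{r-1}.$$
\item In Case II, $T(b)=\Gamma(b,c_0,c_1,\dots)$ with $db=0$ and $dc_r=b_r$.
\end{enumerate}
The \emph{weight} of a block is the weight of $b$.

\begin{lem}
Every block is acyclic.
\end{lem}
\begin{proof}
In (1), $d\gamma_n(a)=\gamma_{n-1}(a)b$ matches up the basis elements of positive weight. In the other cases it is enough to work modulo $p$, by Nakayama's lemma. Then $\Gamma(b)$ becomes the tensor product of the algebras $B_r=(\Z/p)[b_r]/(b_r^p)$. In (2), the block becomes the tensor product over $r\geq0$ of the complexes $B_r\otimes\Gamma(c_r,e_{r+1})$. Up to units, the differential in such a factor is alternately multiplication by $b_r$ and by $b_r^{p-1}$. So the factor is the periodic free resolution of $\Z/p$ over $B_r$. In (3), the factors are $B_r\otimes\Gamma(c_r)$, and they are again this resolution, with $p=2$.
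\end{proof}

\begin{thm}\label{thm:blocks}
Every acyclic Tate algebra $Q$ is isomorphic, by a $\Gamma$-map commuting with $d$, to a tensor product of blocks.
\end{thm}
\begin{proof}
Suppose that we have a tensor product $S$ of blocks of weight less than $n$, and a $\Gamma$-map $\phi\colon S\to Q$ that commutes with $d$ and is an isomorphism on linear parts in weights less than $n$. For $n=1$ take $S=R$.

Filtering by the length of monomials shows that $\phi$ is an isomorphism in weights less than $n$, and that $S^{[2]}\to Q^{[2]}$ is an isomorphism in weight $n$. Both $S$ and $Q$ are acyclic. So in weight $n$ the map of linear parts $U_S\to U$ is a quasi-isomorphism of finite free complexes, and it remains one modulo $p$.

In weight $n$ the module $U_S$ is spanned by generators $c_r$ and $e_r$ with $r\geq1$, so its differential is zero modulo $p$. It follows that $U_S\to U$ is injective modulo $p$. Its cokernel is therefore a free acyclic complex. Choose elements $a_i\in Q$ of weight $n$ such that the $a_i$ and the $b_i=da_i$ together project to a basis of this cokernel.

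If $b_i$ is odd, adjoin a block $E(a_i)$ to $S$, with the evident map to $Q$. If $b_i$ is even, adjoin a block $T(b)$, and send $b$ to $b_i$ and $c_0$ to $a_i$. By \eqref{eq:rule}, $\gamma_{p^r}(b_i)$ is a cocycle. Since $Q$ is acyclic, it is a coboundary, and this allows us to define $\phi(c_r)$. In Case~I, the image of $pc_r-u_rb_{r-1}^{p-1}c_{r-1}$ is then a cocycle, and we define $\phi(e_r)$ in the same way.

The extended $\Gamma$-map commutes with $d$ by \eqref{eq:rule}, and it is an isomorphism on linear parts in weights at most $n$. The theorem follows by induction.
\end{proof}

\subsection{The homology of the dual}
Let $M$ be the chain complex dual to the linear part $U$, and write $D$ for the transpose of $d$. An even element $J\in M$ defines a $\Gamma$-map $\epsilon_J\colon Q\to\Gamma(w)$ by $u\mapsto\langle u,J\rangle w$ for $u\in U$. Let $J^n$ be the functional on $Q$ that takes the coefficient of $\gamma_n(w)$ in $\epsilon_J(x)$.

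Modulo $p$, the functional $J^{p^r}$ kills $Q^+\cdot Q^+$, and this contains $dQ^{[2]}$. Hence $D(J^{p^r})$ may be regarded as an element of $M/p$, and it is a cycle.

\begin{cor}\label{cor:dual}
Let $Q$ be acyclic. In each signature and each even grade (each grade, in Case~II), choose elements of $M$ whose images under $D$ form a basis for the image of that summand of $M/p$. Let $\cJ$ be the set of all the chosen elements.
\begin{enumerate}
\item In Case I, the cycles $D(J^{p^r})$, for $J\in\cJ$ and $r\geq1$, form a basis of the homology of $M/p$ in odd grades. The homology of $M$ lies in even grades, and the Bockstein maps the homology of $M/p$ in odd grades isomorphically onto it. On each summand of $M$ of even grade, $D$ has the same rank modulo $p$ as over $\Q$.
\item In Case II, the cycles $D(J^{2^r})$, for $J\in\cJ$ and $r\geq1$, form a basis of the homology of $M$.
\end{enumerate}
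\end{cor}
\begin{proof}
By Theorem~\ref{thm:blocks}, the complex $U$ is a direct sum of contractible complexes $a\mapsto b$ and $c_0\mapsto b$, together with one further summand for each block $T(b)$ and each $r\geq1$. In Case~I this summand is $e_r\mapsto pc_r$, with $e_r$ even and $c_r$ odd. In Case~II it is the single cocycle $c_r$. This proves everything except the identification of the bases.

It also shows that the generators $b$ of the blocks $T(b)$ form a basis for the even coboundaries of $U/p$. So in each signature and grade the matrix $\langle b,J\rangle$, with $J\in\cJ$, is square and invertible modulo $p$.

Now fix a signature and a grade, and pair the cocycles $c_s$ of the various blocks with the cycles $D(J^{p^r})$. We have
$$\langle c_s,D(J^{p^r})\rangle=\pm\langle\gamma_{p^s}(b),J^{p^r}\rangle .$$
If $s>r$, then $b$ has smaller weight than $J$, so $\epsilon_J(b)=0$ and the pairing vanishes. If $s=r$, then $\epsilon_J(b)=\langle b,J\rangle w$, and the pairing is $\pm\langle b,J\rangle^{p^r}\equiv\pm\langle b,J\rangle$. The matrix of pairings is thus block triangular, with invertible diagonal blocks.
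\end{proof}

\section{Proof of Theorem~\ref{thm:rooted}}\label{sec:rooted}

The theorem will follow from two propositions, one for each outer term of \eqref{eq:two}. Put
$$N=\Ker(\pi\colon\bA\to\sL),\qquad\bar N=\Ker(\pi\colon\bL/2\to\sL/2).$$
These complexes agree with $\bA$ and $\bL/2$ in positive degrees, and have the same homology there. Let $Z_{k,\sigma}$ be the space of cycles of $\bar N$ in degree $k$ and signature $\sigma$. In particular $Z_0=\bar N_0$.

\begin{prop}\label{prop:free}
Let $p$ be any prime. For odd $j$, the rank of $\partial$ on $\bA_{j,\sigma}/p$ is $\rho_j(\sigma)$. Choose $\rho_j(\sigma)$ trees of degree $j$ and signature $\sigma$ whose boundaries are independent modulo $p$. As $J$ runs over all the chosen trees and $r$ over the positive integers, the power trees $(J^{p^r})$ form a basis of the homology of $N/p$ in even degrees. The homology of $N\otimes\Zp$ is a vector space over $\Z/p$ with basis the cycles $\frac1p\partial(J^{p^r})$. In particular it lies in odd degrees.
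\end{prop}

\begin{prop}\label{prop:modtwo}
The homology of $\bar N$ lies in even degrees and in signatures divisible by $2$, and it is spanned by power trees. Moreover
$$\dim H_0(\bar N_{2\sigma})=\rank\sL_\sigma,\qquad\dim H_{2k+2}(\bar N_{2\sigma})=\dim Z_{k,\sigma}\quad(k\geq0).$$
\end{prop}

We first deduce the theorem, and then prove the propositions.

\begin{proof}[Proof of Theorem~\ref{thm:rooted}]
The homology is finitely generated in each signature, so we may work at one prime at a time. At odd primes the theorem is Proposition~\ref{prop:free}. For the rest of the proof we localize at $2$.

By the two propositions, \eqref{eq:two} gives for each $k\geq0$ an exact sequence
$$0\to H_{2k+2}(\bL)\to H_{2k+2}(\bL/2)\to H_{2k+1}(\bA)\to H_{2k+1}(\bL)\to0.$$
The middle map sends a power tree $(J^{2^r})$ to $\frac12\partial(J^{2^r})$. It is therefore onto, by Proposition~\ref{prop:free}. Hence $H_{2k+1}(\bL)=0$, and
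\begin{equation}\label{eq:inject}
H_{2k+2}(\bL)\to H_{2k+2}(\bL/2)\quad\text{is injective.}
\end{equation}
So $H_{2k+2}(\bL)$ is a vector space over $\Z/2$, concentrated in signatures divisible by $2$. In signature $2\sigma$ its dimension is $\dim Z_{k,\sigma}-y_k(\sigma)$, where
\begin{equation}\label{eq:y}
y_k(\sigma)=\dim H_{2k+1}(\bA_{2\sigma})=\sum_{\substack{2^r(j+1)=k+2\\ r\geq0,\ j\text{ odd}}}\rho_j(\sigma/2^r).
\end{equation}

It remains to show that this is the dimension of $Z_{k,\sigma}\cap\bK_{k,\sigma}$. That intersection is the kernel in the statement, also when $k=0$, because $\pi$ kills reversible trees.

If $k$ is odd, then $y_k=0$ and $\bK_k=\bL_k/2$, and there is nothing to prove. If $k$ is even, then $\bK_k$ is the kernel of $\bL_k/2\to\bA_k/2$. This map sends $Z_k$ into the cycles of $N/2$. By Proposition~\ref{prop:free} those cycles are spanned by boundaries and power trees, all of which lift to $Z_k$. So the image of $Z_{k,\sigma}$ has dimension $\rho_{k+1}(\sigma)+\dim H_k(N_\sigma/2)$. The first summand is the term $r=0$ of \eqref{eq:y}, and by Proposition~\ref{prop:free} the second is the sum of the other terms.
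\end{proof}

\subsection{Dividing out the free Lie ring}
Let $R$ be as in Case~I or Case~II, and put
$$P=\Hom(\cF,R),\qquad W=\Hom(\bL,R),\qquad Y=\Hom(\sL,R).$$
Via $\pi$, the module $Y$ is a direct summand of $W$, in grade $1$.

The coproduct of $\cF$ makes $P$ the algebra $\Gamma(W)$. In Case~I this uses the fact that a forest is $2$-torsion exactly when it contains a reversible tree or repeats a tree of odd grade. In Case~II, $\cF/2$ is the polynomial ring on all rooted trees. For even $w\in W$, the functional $\gamma_n(w)$ takes the value $w(J_1)\cdots w(J_n)$ on a forest $J_1\cdots J_n$, and vanishes on forests with any other number of trees.

The transpose $d$ of $D$, with the usual Koszul sign, is a derivation. In Case~II,
$$\langle d\gamma_n(w),F\rangle=\sum w(qF')\,\langle\gamma_{n-1}(w),F''\rangle=\langle dw\cdot\gamma_{n-1}(w),F\rangle .$$
So $P$ is a Tate algebra in both cases.

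The subalgebra $\Lambda\subset P$ generated by $Y$, without divided powers, is an exterior algebra. It is the Chevalley--Eilenberg cochain algebra of $\sL$. Thus $YP$ is a differential ideal, and we set $Q=P/YP$.

In Case~I we have $Q=\Gamma(W/Y)$, and the dual of its linear part is
$$M=N\otimes\Zp .$$

In Case~II, choose trees $h$ of degree zero whose images form a basis of $\sL/2$. Let $y_h$ be the dual basis of $Y$, and let $W'\subset W$ be the annihilator of all the $h$. Then $P=\Gamma(Y)\otimes\Gamma(W')$. Modulo $2$ we have $\gamma_{2n}(y)=\gamma_n(\gamma_2(y))$ and $\gamma_{2n+1}(y)=y\gamma_{2n}(y)$. Hence $Q$ is the divided power algebra on $W'$ and the elements $\gamma_2(y_h)$.

The rule \eqref{eq:rule} holds in $Q$ for these generators. For $W'$ it is inherited from $P$. For $\gamma_2(y_h)$ both sides vanish, since $d\gamma_{2n}(y_h)\in YP$. So $Q$ is a Tate algebra. The dual of its linear part is the subcomplex
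$$M=\bar N\oplus\operatorname{span}\{h^2\}\subset\cF/2,\qquad D(h^2)=(h,h).$$

In both cases $P\cong\Lambda\otimes Q$ as a $\Lambda$-module. If $J\in M$ is a tree or one of the forests $h^2$, then the functional $J^n$ of Section~\ref{sec:tate} is the $n$-th power of $J$ in $\cF$.

\begin{lem}\label{lem:acyclic}
The Tate algebra $Q$ is acyclic.
\end{lem}
\begin{proof}
The inclusion $\Lambda\to P$ is an isomorphism in weight $1$. In higher weights both algebras are acyclic, by Lemma~\ref{lem:forest} and the last paragraph of Section~\ref{sec:trees}. So the inclusion is a quasi-isomorphism.

Let subscripts denote weights, and suppose that $Q_i$ is acyclic for $0<i<n$. Filter $(YP)_n$ by the subcomplexes $(\Lambda_{\geq s}P)_n$, for $1\leq s\leq n$. The successive quotients are the complexes $\Lambda_s\otimes Q_{n-s}$. They are acyclic for $s<n$, and the last one is $\Lambda_n$. Hence $\Lambda_n\to(YP)_n$ is a quasi-isomorphism. Then so is $(YP)_n\to P_n$, which means that $Q_n$ is acyclic.
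\end{proof}

\subsection{Proof of Proposition~\ref{prop:free}}
Apply Corollary~\ref{cor:dual}(1) to $Q$ in Case~I. Even grades correspond to odd degrees, where $M$ is spanned by trees, so $\cJ$ may be taken to consist of trees. By \eqref{eq:power}, the cycles $D(J^{p^r})$ are the power trees. Their Bocksteins are the cycles $\frac1p\partial(J^{p^r})$. \qed

\subsection{Proof of Proposition~\ref{prop:modtwo}}
Apply Corollary~\ref{cor:dual}(2) to $Q$ in Case~II. We continue to index $M$ by degree, which is one less than grade, so $h^2$ has degree $1$. Let $B_{i,\sigma}$ be the space of boundaries of $M$ in degree $i\geq0$ and signature $\sigma$.

We may take $\cJ$ to consist of trees and forests $h^2$. Its elements of degree $i+1$ correspond to a basis of $B_i$. By \eqref{eq:power} the cycles $D(J^{2^r})$ are power trees, and we get
\begin{equation}\label{eq:dim}
\dim H_k(M_\tau)=\sum_{\substack{2^r(i+2)=k+2\\ r\geq1,\ i\geq0}}\dim B_{i,\tau/2^r}.
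\end{equation}
So the homology of $M$ lies in even degrees $k\geq2$ and in signatures divisible by $2$.

The quotient $M/\bar N$ is concentrated in degree $1$. The long exact sequence therefore shows that $H_1(\bar N)=0$, that $H_0(\bar N)$ has the basis $\{(h,h)\}$, and that $H_k(\bar N)=H_k(M)$ for $k\geq2$. It also follows that $M$ and $\bar N$ have the same cycles. Separating the term $r=1$ in \eqref{eq:dim}, we find
$$\dim H_{2k+2}(M_{2\sigma})=\dim B_{k,\sigma}+\dim H_k(M_\sigma)=\dim Z_{k,\sigma}.$$
This proves the proposition. \qed

\section{Proof of Theorem~\ref{thm:unrooted}}\label{sec:unrooted}

In this section all signatures have weight at least $3$. The map $i\otimes J\mapsto(i,J)$, where $i$ denotes a single leaf, gives an exact sequence of complexes
$$0\to V\otimes\bL\to\bL\to\oL\to0,$$
which splits as a sequence of groups. Since $H_1(\bL)=0$, it identifies $H_1(\oL)$ with $\sD'$.

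By Theorem~\ref{thm:rooted}, the $p$-local homology of $\bL$ in positive degrees lies in signatures divisible by $p$. That of $V\otimes\bL$ therefore lies in signatures not divisible by $p$. So for $k\geq1$, after localizing at $p$,
\begin{equation}\label{eq:bar}
H_{k+1}(\oL_\tau)\cong
\begin{cases}
H_{k+1}(\bL_\tau)&\text{if $p$ divides $\tau$},\\
(V\otimes H_k(\bL))_\tau&\text{otherwise.}
\end{cases}
\end{equation}
By Proposition~\ref{prop:modtwo}, the same holds for $p=2$ with coefficients in $\Z/2$.

For an internal vertex $v$ of an unrooted tree $t$, let $\alpha_v(t)$ be the result of attaching a root edge at $v$ and numbering it first. Put $\beta(t)=(-1)^{\deg t}\sum_v\alpha_v(t)$. It is shown in \cite[Section 2]{CST} that $\beta$ is a chain map, and that on $H_0(\bT)=\mathcal T$ it induces $\eta'$ under the identification above.

\subsection{Doubled trees}
Let $\langle J_1,J_2\rangle$ be the unrooted tree obtained by fusing the root edges of $J_1$ and $J_2$ into one edge. If $J$ has degree $k$, then the automorphism exchanging the halves of $\langle J,J\rangle$ multiplies the orientation by $(-1)^k$.

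Let $K\subset\bT$ be spanned by the trees $\langle J,J\rangle$ for which $J$ is reversible or has odd degree. Let $\bar K\subset\bT/2$ be spanned by all the trees $\langle J,J\rangle$. Sending $\langle J,J\rangle$ to $J$ gives identifications
$$K_{2k,2\sigma}=\bK_{k,\sigma}\ \subset\ \bL_{k,\sigma}/2=\bar K_{2k,2\sigma}.$$

Both $\partial$ and $\beta$ vanish on $K$ and on $\bar K$. Indeed, the exchange pairs off their terms on $\langle J,J\rangle$. Paired terms cancel when $k$ is odd. When $k$ is even they add up to twice a tree, which is zero if $J$ is reversible or if we work modulo $2$.

The next lemma is a form of the analysis in \cite[Section 5]{CST}.

\begin{lem}\label{lem:double}
The maps $\bT/K\to\oL$ and $(\bT/2)/\bar K\to\oL/2$ induced by $\beta$ are quasi-isomorphisms of degree one.
\end{lem}
\begin{proof}
A generator of $\oL$ is an unrooted tree $t$ with a root attached at an internal vertex, or in the middle of an edge joining two internal vertices. Such vertices and edges form a subtree of $t$, its \emph{core}. Let $C^0\to C^1$ be the cellular cochain complex of the core.

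Filter $\bT$ and $\oL$ by the degree of $t$. On the associated graded of $\oL$, the boundary moves the root from a vertex onto the adjacent edges of the core. Moving it onto an edge from the two ends gives opposite orientations. So the associated graded of $\beta$ is a direct sum over $t$, and up to signs the summand for $t$ is obtained from the exact sequence
$$0\to\Z\to C^0\to C^1\to0$$
by twisting with the orientation character of $\Aut(t)$ and taking coinvariants. The first term belongs to $\bT$ and the other two to $\oL$.

If $\Aut(t)$ fixes a vertex of the core, then evaluation at that vertex splits the sequence equivariantly. The sequence therefore stays exact, also modulo $2$.

Otherwise the center of the core is the midpoint of an edge that is flipped by some automorphism, and $t=\langle J,J\rangle$. The core retracts equivariantly onto this edge. Its cochain complex is therefore the sum of the cochain complex of the edge and an equivariantly contractible complex. Let $k$ be the degree of $J$, let $\varepsilon=(-1)^k$, and let $G$ be the group $\Z$ or $\Z/2$ generated by $J$. After taking coinvariants, what remains is
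$$G/(1-\varepsilon)G\overset{1+\varepsilon}{\longrightarrow}G\longrightarrow G/(1+\varepsilon)G.$$
If $k$ is even and $J$ is not reversible, this is the short exact sequence $\Z\to\Z\to\Z/2$. In all other cases, and always modulo $2$, the first map is zero and the second is an isomorphism. These are exactly the cases in which $t$ has been divided out.

Thus both maps are quasi-isomorphisms on the associated graded complexes, and the filtrations are finite in each signature.
\end{proof}

If $2$ is inverted, or if $\tau$ is not divisible by $2$, then $K$ vanishes. In these cases Theorem~\ref{thm:unrooted} follows from Lemma~\ref{lem:double}, \eqref{eq:bar} and Theorem~\ref{thm:rooted}.

\subsection{Even signatures}
From now on we localize at $2$ and fix $\tau=2\sigma$. The complex $K$ lies in even degrees. So Lemma~\ref{lem:double} and \eqref{eq:bar} give, for $k\geq0$, an exact sequence
\begin{equation}\label{eq:les}
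0\to H_{2k+1}(\bT_\tau)\to H_{2k+2}(\bL_\tau)\overset{\delta}{\to}\bK_{k,\sigma}\to H_{2k}(\bT_\tau)\overset{\beta_*}{\to}H_{2k+1}(\oL_\tau)\to0.
\end{equation}
For $k\geq1$ the last group is $H_{2k+1}(\bL_\tau)=0$. Using $\bar K$ in place of $K$, we obtain a second connecting map
$$\bar\delta\colon H_{2k+2}(\bL_\tau/2)\to\bL_{k,\sigma}/2 .$$
By naturality, $\delta$ is the restriction of $\bar\delta$ to the subgroup \eqref{eq:inject}.

\begin{lem}\label{lem:delta}
The map $\bar\delta$ is an isomorphism onto $Z_{k,\sigma}$.
\end{lem}
\begin{proof}
We work modulo $2$, where $x\mapsto\langle x,x\rangle$ is additive. We claim that
$$\bar\delta\,(J,J)=\partial J,\qquad\bar\delta\,(J^{2^r})=(J^{2^{r-1}})\quad(r\geq2).$$

For the first formula, $J$ has degree $k+1$. Let $t=\langle J,\partial J\rangle$, and let $u\in\oL/2$ be the sum of the trees $\alpha_v\langle J,J\rangle$ over the internal vertices $v$ of the first copy of $J$. Consider the terms of $\partial u$ in which the root moves onto an edge. An edge ending in a leaf contributes zero in $\oL$. An edge joining two internal vertices of the first copy occurs twice. The central edge occurs once and gives $(J,J)$.

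The other terms of $\partial u$ attach a root to the first half of $\langle\partial J,J\rangle$ or to the first half of $\langle J,\partial J\rangle$. Together they make up $\beta(t)$. So $(J,J)$ is homologous to $\beta(t)$, and $\partial t=\langle\partial J,\partial J\rangle$ proves the formula.

For the second formula, let $t$ be the unrooted tree formed by identifying the roots of $2^r$ copies of $J$. The terms of $\beta(t)$ and of $\partial t$ that come from vertices inside the copies occur $2^r$ times each. So $\beta(t)=(J^{2^r})$. An expansion of the central vertex into unequal parts has an even multiplicity $\binom{2^r}{i}$. The expansion into equal parts has the odd multiplicity $\frac12\binom{2^r}{2^{r-1}}$. Hence $\partial t=\langle(J^{2^{r-1}}),(J^{2^{r-1}})\rangle$, which proves the claim.

By Proposition~\ref{prop:modtwo}, $Z_{k,\sigma}$ is spanned by boundaries and power trees. So it is contained in the image of $\bar\delta$. By the same proposition, it has the dimension of the domain of $\bar\delta$.
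\end{proof}

It follows that $\delta$ is injective, with image contained in $Z_{k,\sigma}\cap\bK_{k,\sigma}$. By Theorem~\ref{thm:rooted}(2) the dimensions agree, so the image is all of this intersection. Now \eqref{eq:les} gives $H_{2k+1}(\bT_\tau)=0$ for $k\geq0$, and
$$H_{2k}(\bT_\tau)\cong\bK_{k,\sigma}/(Z_{k,\sigma}\cap\bK_{k,\sigma})\cong\partial\bK_{k,\sigma}\qquad(k\geq1).$$
In each positive degree either the domain or the range of $\beta_*$ is zero. For $k=0$ we have $\bK_{0,\sigma}\subset Z_{0,\sigma}$, so $\delta$ is onto and $\beta_*\colon H_0(\bT_\tau)\to H_1(\oL_\tau)$ is an isomorphism. This completes the proof of Theorem~\ref{thm:unrooted}. \qed

\section{Counting the torsion}\label{sec:count}

Let $t_k(\sigma)$ be the number of rooted trees of degree $k$ and signature $\sigma$, and let $a_k(\sigma)$ be the number of those that are not reversible. Put $z_k(\sigma)=\dim Z_{k,\sigma}$ for $k\geq0$, and $z_{-1}(\sigma)=\rank\sL_\sigma$.

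\begin{prop}
For $j\geq1$ and $k\geq0$,
$$\rho_j(\sigma)=\sum_{i\geq j}(-1)^{i-j}a_i(\sigma),\qquad z_k(\sigma)=t_{k+1}(\sigma)-z_{k+1}(\sigma)+z_{k/2-1}(\sigma/2).$$
With $y_k$ as in \eqref{eq:y}, we have $\dim H_{2k+2}(\bL_{2\sigma})=z_k(\sigma)-y_k(\sigma)$ and
$$\dim\partial\bK_{k,\sigma}=
\begin{cases}
t_k(\sigma)-z_k(\sigma)&\text{for odd $k$},\\
t_k(\sigma)-a_k(\sigma)-z_k(\sigma)+y_k(\sigma)&\text{for even $k$}.
\end{cases}$$
\end{prop}
\begin{proof}
The first formula holds because $\bL\otimes\Q$ is exact in positive degrees. In the second, $t_{k+1}-z_{k+1}$ is the dimension of the space of boundaries of $\bar N$ in degree $k$, and the last term is $\dim H_k(\bar N_\sigma)$ by Proposition~\ref{prop:modtwo}. The third was obtained in the proof of Theorem~\ref{thm:rooted}, and the fourth follows by subtracting it from $\dim\bK_{k,\sigma}$.
\end{proof}

The recursion determines $z_k(\sigma)$ by induction on the weight and downward induction on $k$. For example, there are $2$, $2$ and $1$ rooted trees of signature $(4)$ in degrees $0$, $1$ and $2$, and all are reversible. We get $(z_0,z_1,z_2)=(2,0,1)$. So the nonzero homology groups of $\bL_{(8)}$ in positive degrees are $H_2\cong(\Z/2)^2$ and $H_6\cong\Z/2$.

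\begin{proof}[Proof of Corollary~\ref{cor:vanish}]
The first statement is immediate from Theorems~\ref{thm:rooted} and~\ref{thm:unrooted}. If $k+3$ is a power of $2$, then $k$ is odd and the sum in Theorem~\ref{thm:rooted}(1) is empty. So $H_k(\bL)=0$ and $H_k(\bT)=0$.

Now let $m\geq2$. For $i\geq1$ let $C_i=(\cdots((1,2),2),\dots,2)$ be the comb with $2^i$ leaves. It has no nontrivial automorphisms. For $j\geq1$ put $J_j=(C_1,\dots,C_{j+2})$, a tree of degree $j$. Distinct sets of combs have distinct total weights. So the expansions of $J_j$ are pairwise non-isomorphic and have no nontrivial automorphisms, and $\rho_j$ is nonzero in the signature of $J_j$.

If $k$ is odd and an odd prime $p$ divides $k+3$, then $k+3=p(j+1)$ with $j$ odd. By Theorem~\ref{thm:rooted}(1), $H_k(\bL)$ then contains $\Z/p$. Taking $k=2p-3$ shows that every odd prime occurs.

For even degrees, replace $C_1$ in $J_{k+1}$ by $(1,1)$. The boundary of the resulting tree is a sum of distinct reversible trees, so it is a nonzero cycle in $\bK_k$. By Theorem~\ref{thm:rooted}(2), $H_{2k+2}(\bL)\neq0$ for every $k\geq0$.

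Finally, for $k\geq1$ the group $H_k(\bT)$ contains $V\otimes H_k(\bL)$, by Theorem~\ref{thm:unrooted}. So the same conclusions hold for $\bT$.
\end{proof}

\end{document}
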